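\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ser}[2]{#1\langle\!\langle #2\rangle\!\rangle}

\title{Deciding Regularity of Trace Closures\\ of Unambiguous Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is decidable, over every independence alphabet, whether the trace closure of an unambiguous regular language is regular. Unambiguous means that the language contains at most one word of each trace. Without this assumption, the problem is known to be undecidable unless independence is transitive. Our result is a case of a theorem on series: it is decidable whether a rational series over a trace monoid, with coefficients in $\Q$, is recognizable. For each fixed alphabet, we prove a polynomial bound on the length of the traces needed to span the derivatives of such a series when it is recognizable, and we give a randomized polynomial-time algorithm. We also show that the closure of an unambiguous language is regular exactly when its syntactic monoid is periodic. Both decidability and this characterization fail for automata with two runs per trace.
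\end{abstract}

\section{Introduction}

In Mazurkiewicz's model of concurrency \cite{Maz}, some pairs of letters are declared independent. Words that differ by swaps of adjacent independent letters describe the same behaviour, called a trace. A finite automaton usually lists only some of the words of each behaviour, and the set of all of them is the trace closure of its language. The closure need not be regular. If $a$ and $b$ are independent, then the closure of $(ab)^*$ consists of the words with equally many $a$'s and $b$'s. A basic question of trace theory is thus when the closure of a regular language is regular.

Sakarovitch \cite{Sak} showed that this question is undecidable over every alphabet whose independence relation is not transitive on distinct letters. For such alphabets, attention has turned to sufficient conditions: Ochma\'nski's star-connectedness \cite{Och}, Hashiguchi's finite rank \cite{Has}, and the finite uniform rank of Maarand and Uustalu \cite{MU}. The reordering derivatives of \cite{MU} turn any regular expression into an automaton for the closure, and suitable versions of this automaton are finite under the first and the third condition. All three conditions limit how much a word has to be reordered. None of them is necessary, even for languages that list each behaviour only once.

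We answer the question for these \emph{unambiguous} languages over all independence alphabets. They include the languages of deterministic multitape automata and all regular sets of normal forms. We show that regularity of the closure is decidable and that the minimal automaton can be computed when it is finite (Theorem~\ref{thm:dec}). For a fixed alphabet, regularity can be tested in randomized polynomial time (Theorem~\ref{thm:corp}). Both theorems are proved for arbitrary automata with weights in $\Q$, where the question is whether a rational series over a trace monoid is recognizable. The second improves on the known bounds even for deterministic automata with three or more tapes, for which randomized exponential time was the best \cite{BG}.

We also give a structural answer. The closure of an unambiguous language is regular if and only if every word has two different powers that are interchangeable in all contexts (Theorem~\ref{thm:burn}). Neither this criterion nor decidability extends to automata with two runs per trace (Section~\ref{sec:two}).

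Our starting point is the method of Harju and Karhum\"aki \cite{HK}, who decided equivalence of multitape automata by linear algebra over a division ring. We cut the runs on a long trace at occurrences of one letter and move everything concurrent with a cut into the coefficients. The piece between two cuts then acts by an $n\times n$ matrix, where $n$ is the number of states. If the series is recognizable, certain linear combinations of pieces must act nilpotently. Over a division ring, nilpotency shows after $n$ factors. This lets us shorten every long trace.

\section{Preliminaries on Traces and Series}

\subsection{Traces}

An \emph{independence alphabet} is a finite nonempty set $\Sigma$ with an irreflexive symmetric relation $I$. Letters not related by $I$ are \emph{dependent}. We write $k=|\Sigma|$. The \emph{trace monoid} $\M$ is the quotient of $\Sigma^*$ by the equations $bc=cb$ for $b\,I\,c$, and $\M_X$ is the submonoid generated by $X\subseteq\Sigma$. The \emph{closure} of a word language is the union of the traces that it meets. The \emph{alphabet} of a trace is the set of its letters. A nonempty $X\subseteq\Sigma$ is \emph{connected} if the dependence relation makes it a connected graph.

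We use the following standard facts \cite{DR}. The letter occurrences of a trace, called \emph{events}, are partially ordered: $e$ lies \emph{below} $e'$ if a left-to-right chain of occurrences with consecutively dependent letters leads from $e$ to $e'$. The words of the trace are the linear extensions of this order. A factor carries the induced order, and prefixes correspond to downward closed sets of events. A prefix is determined by its letter counts, so a trace $t$ has at most $(|t|+1)^k$ prefixes, and as many suffixes. A trace is determined by its projections $\pi_C$ to the sets $C=\{b,c\}$ with $b,c$ dependent and possibly equal. These projections embed $\M$ in a direct product of free monoids. A direct product of trace monoids is again a trace monoid.

\subsection{Automata with Multiplicities}

Let $K$ be a field. A \emph{series} is a function $\M\to K$, written as a formal sum. The series form a ring $\ser{K}{\M}$ under the Cauchy product. We extend functions on traces linearly to finite linear combinations of traces.

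An \emph{automaton} of size $n\geq1$ consists of a row $\lambda\in K^{1\times n}$, matrices $A_b\in K^{n\times n}$ for $b\in\Sigma$, and a column $\gamma\in K^{n\times1}$. The matrices need not commute. We put
\[
\Phi(t)=\sum_{b_1\cdots b_m\in t}A_{b_1}\cdots A_{b_m},\qquad S(t)=\lambda\,\Phi(t)\,\gamma .
\]
As a matrix of series, $\Phi=T^*=\sum_m T^m$ with $T=\sum_b bA_b$. We call $S$ a \emph{rational series of size $n$}. Sums and products of rational series are rational, with sizes adding up. We may use silent moves if they form no cycle: for their matrix $E$, the identity $(E+T)^*=(E^*T)^*E^*$ removes them without adding states.

An ordinary nondeterministic automaton is read as an automaton over $\Q$ with weights $0$ and $1$. Then $S(t)$ counts the accepting runs on all words of $t$. The automaton is \emph{unambiguous} if $S(t)\leq1$ for all $t$. In that case $S$ is the characteristic function of the closure of its language. A regular language has an unambiguous automaton exactly when it contains at most one word of each trace, and then we call it unambiguous too \cite{BMS}.

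Unless we say otherwise, $n,\lambda,A_b,\gamma,\Phi,S$ refer to one given automaton.

\begin{lemma}\label{lem:ctx}
Let $c_0,\dots,c_r\in\M$. Each entry of $(t_1,\dots,t_r)\mapsto\Phi(c_0t_1c_1\cdots t_rc_r)$ is a rational series over $\M^r$ of size at most $2^{kr}n\prod_i(|c_i|+1)^k$.
\end{lemma}

\begin{proof}
Number the $2r+1$ factors from left to right. In a word of the product trace, colour each letter by the factor to which its event belongs. We obtain exactly the coloured words with two properties: no letter is preceded by a dependent letter of higher colour, and the letters of each colour spell a word of the corresponding factor. The new automaton runs the given one on such a coloured word. It stores the prefix of each $c_i$ and the set of letters of each $t_i$ read so far. Letters of $t_i$ are read from the $i$-th component, letters of the $c_i$ are silent moves, and all $c_i$ must be complete at the end.
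\end{proof}

\begin{lemma}\label{lem:cut}
Let $e$ be an event of $t$ with label $b$. Let $p$, $s$ and $u$ consist of the events below, above and incomparable with $e$. Then $t=pbus$ and
\[
\Phi(t)=\sum_{u=u'u''}\Phi(pu')\,A_b\,\Phi(u''s).
\]
\end{lemma}

\begin{proof}
Split each word of $t$ at $e$. The part before $e$ is a word of $pu'$ for a unique prefix $u'$ of $u$, and the part after $e$ is a word of $u''s$. Every such pair of words arises exactly once.
\end{proof}

\subsection{Derivatives and Recognizability}

The \emph{derivative} of $S$ along a trace $u$ is the series $D_uS\colon v\mapsto S(uv)$. The series $S$ is \emph{recognizable} if its derivatives span a space of finite dimension. Equivalently, $S(t)=\lambda'\rho(t)\gamma'$ for a monoid morphism $\rho$ from $\M$ to square matrices over $K$.

If the dimension is $r$, each derivative is determined by its values at $r$ suitable traces. So if $S$ takes only the values $0$ and $1$, it has at most $2^r$ derivatives. Hence the closure of an unambiguous language is regular if and only if its series is recognizable.

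\begin{example}\label{ex:norank}
Let $\Sigma=\{a,b\}$ and $a\,I\,b$. The language $(ab)^*(a^*+bb^*)$ contains exactly one word of each trace. It is thus unambiguous and its closure $\Sigma^*$ is regular. But it has no finite rank \cite[Sect.~5.1]{MU}, because the word $a^mb^m$ is represented only by $(ab)^m$.
\end{example}

\begin{definition}
For linear combinations $f,f'$ of traces, we write $f\equiv f'$ if $S(pfs)=S(pf's)$ for all $p,s\in\M$. A trace $x$ is \emph{reducible} if $x\equiv f$ for a linear combination $f$ of shorter traces that use only letters of $x$.
\end{definition}

The relation $\equiv$ is compatible with sums and products. So factors of irreducible traces are irreducible, and every trace of $\M_X$ is congruent to a linear combination of irreducible traces of $\M_X$.

\subsection{Series in a Division Ring}

The tools of this subsection are those of \cite{HK}.

\begin{lemma}\label{lem:embed}
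For every division ring $\Delta$ and trace monoid $\M$, the ring $\ser{\Delta}{\M}$, in which coefficients commute with letters, embeds in a division ring.
\end{lemma}

\begin{proof}
The projections $\pi_C$ embed $\M$ in a direct product of free groups. This group has a total order invariant under multiplication on both sides. Comparing total exponent sums first, and using that order to break ties, gives another such order. It well-orders $\M$, because $\M$ has finitely many elements of each exponent sum and none of negative sum. By the Malcev--Neumann theorem, the series with well-ordered support over an ordered group, with coefficients in $\Delta$, form a division ring \cite[\S14]{Lam}.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\alpha$ be a row, $\beta$ a column and $\mathcal Z$ a set of $n\times n$ matrices over a division ring. Say that $m$ \emph{vanishes} if $\alpha Z_1\cdots Z_m\beta=0$ for all $Z_1,\dots,Z_m\in\mathcal Z$.
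\begin{enumerate}
\item If all $m<n$ vanish, then all $m$ vanish.
\item If all sufficiently large $m$ vanish, then all $m\geq n$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $V_m$ be the right vector space spanned by the columns in $\mathcal Z^j\beta$ with $j<m$. For (2), use $j\geq m$ instead. The first chain ascends and the second descends. In both cases $V_{m+1}$ is obtained from $V_m$ by a rule that does not depend on $m$. So the chain is constant as soon as two consecutive terms agree. As dimensions lie between $0$ and $n$, it is constant from $V_n$ on. Both claims follow.
\end{proof}

\begin{corollary}[Harju and Karhum\"aki \cite{HK}, Varricchio \cite{Var}]\label{cor:short}
A nonzero rational series of size $n$ is nonzero on a trace of length less than $n$.
\end{corollary}

\begin{proof}
The part of $S$ of length $m$ is $\lambda T^m\gamma$. Apply Lemmas~\ref{lem:embed} and \ref{lem:chain}(1).
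\end{proof}

\section{Cutting the Runs on a Trace}

In this section, we fix a connected subalphabet $X$ and a letter $a\in X$. We put
\[
Y=\{b\in\Sigma\mid b\,I\,c\text{ for all }c\in X\},\qquad U=\{b\in X\mid b\,I\,a\}.
\]

\subsection{Blocks}

\begin{definition}
Let $P$ be the set of $p\in\M$ such that, in $pa$, all events of $p$ lie below the added $a$. Let $Q$ be the set of $s\in\M$ such that, in $as$, all events of $s$ lie above the added $a$. A \emph{block} is a trace in $P\cap Q$ with alphabet $X$.
\end{definition}

\begin{lemma}\label{lem:PQ}
Let $x\in P$ have alphabet $X$.
\begin{enumerate}
\item For all $v\in\M_X$, we have $vx\in P$.
\item For all $v\in\M$, we have $vx=py$ for some $p\in P$ and $y\in\M_Y$.
\end{enumerate}
The mirror statements hold for $Q$.
\end{lemma}

\begin{proof}
In $vxa$, each event of $v$ with label outside $Y$ lies below an event of $x$, and hence below the last $a$. The events of $vx$ that are not below this $a$ therefore have labels in $Y$. They form an upward closed set, which we take as $y$. If $v\in\M_X$, this set is empty.
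\end{proof}

Let $\M''$ be the trace monoid on $U\cup\{\#\}$ in which the new letter $\#$ depends on all letters, and let $\M'=\M_Y\times\M''$. Every element of $\M'$ is uniquely of the form $y\,u_0\#u_1\cdots\#u_m$ with $y\in\M_Y$ and $u_i\in\M_U$. For $p\in P$, $s\in Q$ and a block $g$, we define matrices over $\ser{K}{\M'}$ by
\begin{align*}
\alpha(p)&=\sum_{y,u}\lambda\Phi(pyu)A_a\cdot yu, &
\beta(s)&=\sum_{y,u}\Phi(yus)\gamma\cdot yu,\\
Z(g)&=\sum_{y,u,u'}\Phi(ugyu')A_a\cdot y\,u\#u' ,
\end{align*}
where $y$ ranges over $\M_Y$ and $u,u'$ over $\M_U$.

\begin{proposition}\label{prop:fact}
For $p\in P$, $s\in Q$ and blocks $g_1,\dots,g_m$, the coefficient of $y\,u_0\#\cdots\#u_m$ in $\alpha(p)Z(g_1)\cdots Z(g_m)\beta(s)$ is
\[
S(p\,y\,au_0\,g_1\,au_1\cdots g_m\,au_m\,s).
\]
\end{proposition}

\begin{proof}
We use induction on $m$, for all $p\in P$ and all rows $\lambda$ at once. Let $t=g_1au_1\cdots g_mau_ms$, which is $s$ if $m=0$. Then $t\in Q$: this follows from Lemma~\ref{lem:PQ}(1) for the events before $s$, and the events of $s$ lie above the last displayed $a$. So in $pyau_0t$, the events of $p$ lie below the displayed $a$ and those of $t$ lie above it. The events of $yu_0$ commute with this $a$ and are incomparable with it. Lemma~\ref{lem:cut} gives
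\[
\Phi(pyau_0t)=\sum_{y=y'y''}\ \sum_{u_0=u'u''}\Phi(py'u')\,A_a\,\Phi(y''u''t).
\]
For $m=0$, this is the claim. For $m>0$, we have $y''u''t=(u''g_1)\,y''\,au_1\cdots g_mau_ms$, and $u''g_1\in P$ by Lemma~\ref{lem:PQ}(1). Apply the induction hypothesis with $u''g_1$ in place of $p$ and $\lambda\Phi(py'u')A_a$ in place of $\lambda$. Summing over the factorizations gives the required coefficient, by the definition of $Z(g_1)$.
\end{proof}

\subsection{Obstructions}

We extend $Z$ linearly to combinations of blocks.

\begin{definition}
A linear combination $f$ of blocks is \emph{null} if $\Phi(ufu')=0$ for all $u,u'\in\M_U$. An \emph{obstruction} for $(X,a)$ is a product
\[
h=au_0\,f_1\,au_1\cdots f_n\,au_n
\]
with $u_i\in\M_U$ and null $f_i$ such that $S(pyhs)\neq0$ for some $p\in P$, $y\in\M_Y$ and $s\in Q$. We call $(p,y,s)$ a \emph{witness}. The \emph{size} of $h$ is the maximum of the lengths of the $u_i$, the numbers of terms of the $f_i$, and the lengths of the blocks in them.
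\end{definition}

If $f$ is null, then every term of $Z(f)$ contains a letter of $Y$. In other words, $f$ acts as zero unless the automaton reads a letter of $Y$ meanwhile.

\begin{example}
Take the two-state automaton for $(ab)^*$ with $a\,I\,b$, and let $X=\{a\}$. Then $Y=\{b\}$ and $U=\emptyset$. The block $aa$ is null, and $h=a\cdot aa\cdot a\cdot aa\cdot a$ is an obstruction with witness $(\eps,b^7,\eps)$.
\end{example}

The next proposition says that an obstruction persists when the letters of $Y$ are evaluated in a division algebra. We will use it three times. The \emph{order} of a nonzero power series in a variable $\theta$ is the least exponent that occurs in it.

\begin{proposition}\label{prop:key}
Let $h$ be an obstruction with witness $(p,y_0,s)$. Let $\psi$ be a morphism from $\M_Y$ to the multiplicative monoid of a division $K$-algebra $\Delta$, such that the $\psi(y)$ with $|y|=|y_0|$ are linearly independent over $K$. Put
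\[
R(t)=\sum_{y\in\M_Y}S(pyts)\,\psi(y)\,\theta^{|y|}\ \in\Delta[[\theta]].
\]
Then the nonzero $K$-linear combinations of the series $R(axa)$, $x\in\M_X$, have unbounded order.
\end{proposition}

\begin{proof}
Substituting $\psi(y)\theta^{|y|}$ for $y$ is a ring morphism from $\ser{K}{\M'}$ to $\ser{\Delta}{\theta^*\times\M''}$. The latter ring embeds in a division ring by Lemma~\ref{lem:embed}. We denote images by bars.

Let $m\geq1$ and let $f'_1,\dots,f'_m$ be null. By Proposition~\ref{prop:fact}, the coefficient of $u_0\#\cdots\#u_m$ in
\begin{equation}\label{eq:prod}
\bar\alpha(p)\,\bar Z(f'_1)\cdots\bar Z(f'_m)\,\bar\beta(s)
\end{equation}
is $R(au_0f'_1\cdots f'_mau_m)$. Since $au_m=u_ma$, this is a linear combination of series $R(axa)$. It is divisible by $\theta^m$, because each $\bar Z(f'_i)$ is divisible by $\theta$.

Suppose the orders were bounded. Then all products \eqref{eq:prod} would be zero for large $m$. By Lemma~\ref{lem:chain}(2), they would be zero for $m=n$, so $R(h)=0$. But the coefficient of $\theta^{|y_0|}$ in $R(h)$ is nonzero by the assumption on $\psi$.
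\end{proof}

\begin{corollary}\label{cor:noobs}
If $S$ is recognizable, there is no obstruction.
\end{corollary}

\begin{proof}
Let $\psi$ be the inclusion of $\M_Y$ in the division algebra that Lemma~\ref{lem:embed} provides for $\ser{K}{\M_Y}$. If $S(t)=\lambda'\rho(t)\gamma'$, then all $R(t)$ lie in the $K$-span of the entries of $\sum_y\rho(y)\psi(y)\theta^{|y|}$. Series of different orders are linearly independent, so only finitely many orders occur in this span.
\end{proof}

\section{Bounding the Derivatives}

We now prove a quantitative converse: a long irreducible trace yields a small obstruction. For $\ell\geq1$, we put
\[
d=(k+1)\ell,\qquad H=2^kn^3(4d+1)^{4k},\qquad G=H+11d .
\]
We write $G(\ell)$ when the dependence on $\ell$ matters, and define
\[
\ell_0=1,\qquad \ell_{j+1}=(n+2)\,G(\ell_j).
\]
For fixed $k$, the number $\ell_k$ is a polynomial in $n$.

\subsection{Dense Traces}

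Let $X$ be connected and $a\in X$, as before.

\begin{definition}
A trace of $\M_X$ is \emph{$\ell$-dense} if each of its factors of length $\ell$ has alphabet $X$.
\end{definition}

\begin{lemma}\label{lem:dense}
Let $x$ be $\ell$-dense.
\begin{enumerate}
\item Two events at distance at least $d$ in some word of $x$ are comparable.
\item If $|x|=4d$, then $x$ has an event $e$ such that, in every trace $vxv'$ with $v,v'\in\M_X$, the events of $v$ lie below $e$ and those of $v'$ lie above $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Between the two events there are $k$ disjoint windows of length $\ell$, and each contains all letters of $X$. As $X$ is connected and every letter depends on itself, the two labels are joined by a walk in the dependence graph with exactly $k$ inner letters. Choose its $i$-th inner letter in the $i$-th window.

(2) Let $e$ be the event at position $2d$ in a word of $x$. By (1), the first $\ell$ events lie below $e$ and the last $\ell$ events lie above it. Both groups contain all letters of $X$.
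\end{proof}

\begin{lemma}\label{lem:shorten}
Let $g$ be an $\ell$-dense block with $|g|\geq H+8d$. There is a null combination $g-\sum_ic_ig_i$ with at most $H$ blocks $g_i$, all shorter than $g$.
\end{lemma}

\begin{proof}
Write $g=\sigma x\tau$ with $|\sigma|=|\tau|=4d$, so that $|x|\geq H$. Both $\sigma\in Q$ and $\tau\in P$ have alphabet $X$. By Lemma~\ref{lem:PQ}(1), $\sigma v\tau$ is a block for every $v\in\M_X$.

Let $\Psi(v)$ be the vector of all entries of all matrices $\Phi(\sigma'v\tau')$, where $\sigma'$ is a suffix of $\sigma$ and $\tau'$ is a prefix of $\tau$. It has at most $n^2(4d+1)^{2k}\leq H$ coordinates. By Lemma~\ref{lem:ctx}, each coordinate is a rational series over $\M_X$ of size at most $2^kn(4d+1)^{2k}$. So every linear form in $\Psi(v)$ is a rational series of size at most $H$. By Corollary~\ref{cor:short}, a linear form that vanishes on the $\Psi(v)$ with $|v|<H$ vanishes on $\Psi(x)$ too. Hence $\Psi(x)=\sum_ic_i\Psi(v_i)$ for at most $H$ traces $v_i\in\M_X$ of length less than $H$.

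Put $g_i=\sigma v_i\tau$, and let $u,u'\in\M_U$. In $u\sigma v\tau u'$, apply Lemma~\ref{lem:cut} at the event of $\sigma$ given by Lemma~\ref{lem:dense}(2), and then at the one of $\tau$. All events incomparable with the first lie in $\sigma$, and all events incomparable with the second lie in $\tau$. We therefore obtain $\Phi(u\sigma v\tau u')$ as a sum of terms $B\,\Phi(\sigma'v\tau')\,B'$, where the matrices $B,B'$ and the traces $\sigma',\tau'$ do not depend on $v\in\M_X$. So this matrix is a linear function of $\Psi(v)$, and $g-\sum_ic_ig_i$ is null.
\end{proof}

\subsection{Long Irreducible Traces Yield Obstructions}

\begin{proposition}\label{prop:obs}
Suppose that some irreducible trace has length at least $\ell_k$. Then there are a connected $X$, a letter $a\in X$ and a number $\ell$ such that
\begin{enumerate}
\item all irreducible traces of $\M_X$ are $\ell$-dense, and
\item there is an obstruction for $(X,a)$ of size at most $\ell_k$.
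\end{enumerate}
\end{proposition}

\begin{proof}
Let $j$ be least such that some irreducible trace $x$ with at most $j$ different letters has length at least $\ell_j$. Then $j\geq1$. Put $\ell=\ell_{j-1}$. Irreducible traces with fewer than $j$ different letters have length less than $\ell$. So the alphabet $X$ of $x$ has exactly $j$ letters, and (1) holds. The set $X$ is connected, since otherwise $x$ would be a product of two irreducible traces with smaller alphabets, and $|x|<2\ell\leq\ell_j$.

Fix $a\in X$ and a word of $x$. Its length is at least $(n+2)G$. For $0\leq i\leq n$, choose an event $e_i$ with label $a$ among the $\ell$ positions that end at position $(i+1)G$. By Lemma~\ref{lem:dense}(1), each $e_i$ lies below $e_{i+1}$. Splitting at $e_0,\dots,e_n$ in turn as in Lemma~\ref{lem:cut}, we get
\[
x=x_L\,au_0\,g_1\,au_1\cdots g_n\,au_n\,x_R .
\]
Here $x_L\in P$ consists of the events below $e_0$, and $x_R\in Q$ of those above $e_n$. The trace $g_i\in P\cap Q$ consists of the events strictly between $e_{i-1}$ and $e_i$. The events of $u_i$ are incomparable with $e_i$, so $u_i\in\M_U$. Lemma~\ref{lem:dense}(1) also gives
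\[
|u_i|<2d,\qquad H+8d=G-3d\leq|g_i|<2G,\qquad |x_L|,|x_R|\geq\ell .
\]
In particular, $x_L$ and $x_R$ have alphabet $X$, and the $g_i$ are $\ell$-dense blocks.

By Lemma~\ref{lem:shorten}, there are null combinations $f_i$, each equal to $g_i$ minus a combination of at most $H$ shorter blocks. Let $h=au_0f_1\cdots f_nau_n$. Then $x_Lhx_R$ is $x$ minus a combination of shorter traces of $\M_X$. As $x$ is irreducible, $S(vx_Lhx_Rv')\neq0$ for some $v,v'\in\M$. By Lemma~\ref{lem:PQ}(2), we have $vx_L=py$ and $x_Rv'=y's$ with $p\in P$, $s\in Q$ and $y,y'\in\M_Y$. Since $y'$ commutes with $h$, we get $S(p\,yy'\,hs)\neq0$. So $h$ is an obstruction. Its size is at most $3G\leq\ell_j\leq\ell_k$.
\end{proof}

\begin{theorem}\label{thm:bound}
For a rational series $S$ of size $n$ over any trace monoid and any field, the following are equivalent:
\begin{enumerate}
\item $S$ is recognizable;
\item there is no obstruction for any $(X,a)$;
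\item every trace of length $\ell_k$ is reducible;
\item the derivatives along traces of length less than $\ell_k$ span all derivatives of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2) by Corollary~\ref{cor:noobs}, and (2) implies (3) by Proposition~\ref{prop:obs}. If (3) holds, all irreducible traces are shorter than $\ell_k$. As $f\equiv f'$ implies $D_fS=D_{f'}S$, we get (4). Finally, (4) implies (1).
\end{proof}

\subsection{Decidability}

\begin{theorem}\label{thm:dec}
Let the independence alphabet be part of the input.
\begin{enumerate}
\item It is decidable whether a rational series over $\Q$ is recognizable.
\item It is decidable whether the closure of the language of an unambiguous automaton is regular. If it is, then its minimal deterministic automaton is computable and has at most $2^{(k+1)^{\ell_k}}$ states.
\end{enumerate}
\end{theorem}

\begin{proof}
There are at most $(k+1)^{\ell_k}$ traces $t$ of length at most $\ell_k$. For each of them, $(p,s)\mapsto S(pts)$ is a rational series of size at most $4^kn(\ell_k+1)^k$, by Lemma~\ref{lem:ctx}. By Corollary~\ref{cor:short}, a linear combination $f$ of these traces satisfies $f\equiv0$ if and only if $S(pfs)=0$ whenever $|p|+|s|$ is less than the product of these two bounds. So condition (3) of Theorem~\ref{thm:bound} amounts to the solvability of finitely many finite linear systems. This proves (1) and the first claim of (2).

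If the closure is regular, the states of its minimal automaton are the derivatives of $S$. By Theorem~\ref{thm:bound}(4), they span a space of dimension at most $(k+1)^{\ell_k}$, which gives the bound. We can enumerate them, because Lemma~\ref{lem:ctx} and Corollary~\ref{cor:short} decide when two derivatives are equal.
\end{proof}

Unambiguity need not be taken on trust. Given any nondeterministic automaton, we can decide whether it is unambiguous \emph{and} has a regular closure. We first test whether $S$ is recognizable. If so, we enumerate derivatives until we have found all of them, or more than the bound allows, and we check that their values at $\eps$ are at most $1$.

The theorem also provides a termination test for the construction of \cite{MU}. A regular expression in which no starred subexpression accepts $\eps$ denotes a rational series that counts parses. Let $R_b$ delete from a series all traces that contain a letter dependent on $b$. Locating the first $b$ in a product, we see that
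\[
D_b(S_1S_2)=(D_bS_1)S_2+(R_bS_1)(D_bS_2),\qquad D_b(S_1^*)=(R_bS_1)^*(D_bS_1)S_1^* .
\]
These are the clauses of the Brzozowski reordering derivative, which therefore preserves counts. If an expression has at most one parse per trace, so do its reordering derivatives, and we can decide when two of them have the same closure. Identifying such states gives the minimal automaton of the closure. Theorem~\ref{thm:dec} decides whether this process stops.

A doubly exponential number of states can be necessary. The following example adapts an idea of Meyer and Fischer \cite{MF} to two tapes.

\begin{example}
Let $T_0=\{0,1\}$ and $T_i=T_{i-1}\,\$^i\,T_{i-1}$. For $i=m,\dots,1$, an automaton reads one bit from its second tape. If the bit is $1$, it advances on its first tape until it has read $\$^i$. After the $m$ rounds, it requires the next letter on the first tape to be $1$, reads the rest of that tape and accepts. This automaton is deterministic and has $O(m^2)$ states. Its closure is regular, because the second tape has length $m$. The $2^{2^m}$ words of $T_m$ have pairwise different derivatives, since the second tape can address each of their bits.
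\end{example}

\section{Fingerprints of Traces}

From now on, $K=\Q$. We apply Proposition~\ref{prop:key} to a morphism $\psi$ that a small automaton can compute. It is a cyclic version of the matrix substitutions of Worrell \cite{Wor}.

\subsection{Fingerprints and a Division Algebra}

Let $Y\subseteq\Sigma$ and $N\geq1$. Let $\mathcal C$ be the set of all $\{b,c\}\subseteq Y$ with $b,c$ dependent, singletons included. We take commuting indeterminates $z_{C,b,i}$ for $C\in\mathcal C$, $b\in C$ and $i\in\mathbb Z/N\mathbb Z$.

\begin{definition}
The \emph{fingerprint} of $y\in\M_Y$ is the monomial
\[
\mu(y)=\prod_{C\in\mathcal C}z_{C,b_0,0}\,z_{C,b_1,1}\cdots z_{C,b_{r-1},r-1},\qquad\text{where }\pi_C(y)=b_0\cdots b_{r-1}\text{ for each }C .
\]
\end{definition}

The degree of $\mu(y)$ is at most $k|y|$. Different traces of length less than $N$ have different fingerprints, since their projections can be read off. An automaton with one counter modulo $N$ for each $C$ can compute $\mu(y)$ as the product of its weights along any word of $y$.

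\begin{lemma}\label{lem:finger}
There is a morphism $\psi$ from $\M_Y$ into a division $\Q$-algebra such that, for every finite family of rationals $c_y$, we have $\sum c_y\psi(y)=0$ if and only if $\sum c_y\mu(y)=0$.
\end{lemma}

\begin{proof}
Adjoin to the field $\Q(z)$ commuting variables $\xi_C$ such that $\xi_Cz_{C,b,i}=z_{C,b,i+1}\xi_C$ and $\xi_C$ commutes with the other indeterminates. The result is an iterated skew polynomial ring over a field. It is a Noetherian domain and so has a division ring of fractions \cite{GW}. Put $\psi(b)=\prod_{C\ni b}z_{C,b,0}\xi_C$. Independent letters lie in no common $C$, so their images commute. We have $\psi(y)=\mu(y)\prod_C\xi_C^{|\pi_C(y)|}$, and $\mu(y)$ determines the exponents $|\pi_C(y)|$. The claim follows.
\end{proof}

\subsection{A Randomized Polynomial-Time Algorithm}

In this subsection, ``polynomial'' means polynomial in the input size for fixed $k$.

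\begin{lemma}\label{lem:N}
There is a polynomial bound $N$, computable from $k$ and $n$, such that every obstruction of size at most $\ell_k$ has a witness $(p,y,s)$ with $|y|<N$.
\end{lemma}

\begin{proof}
Let $h=au_0f_1\cdots f_nau_n$ be the obstruction. Let $J$ be the series over $\M\times\M_Y\times\M$ that equals $S(pyhs)$ if $p\in P$ and $s\in Q$, and is zero otherwise. By Proposition~\ref{prop:fact}, $J$ is the sum, over all factorizations $u_i=u_i'u_i''$, of the product of the matrix-valued series
\[
(p,y)\mapsto\lambda\Phi(pyu_0')A_a,\qquad y\mapsto\Phi(u_{i-1}''f_iyu_i')A_a\quad(1\leq i\leq n),\qquad (y,s)\mapsto\Phi(yu_n''s)\gamma,
\]
with $p$ restricted to $P$ and $s$ to $Q$. If we make the factorizations part of the row and column indices, $J$ becomes a single product of $n+2$ matrices, each with at most $n(\ell_k+1)^k$ rows and columns.

By Lemma~\ref{lem:ctx}, their entries have polynomial size. The two restrictions cost a factor $2^k$ each. Indeed, $p\in P$ if and only if the labels of all maximal events of $p$ depend on $a$, and $s\in Q$ if and only if each letter of $s$ depends on $a$ or on an earlier letter. A deterministic automaton checks either condition by storing a set of letters. Linking the automata of the entries in $n+2$ layers by silent moves, we see that $J$ has polynomial size. Take this size bound as $N$ and apply Corollary~\ref{cor:short}.
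\end{proof}

Fix this $N$ and a nonempty $Y\subseteq\Sigma$. For $j\geq0$, we define a series over $\M\times\M$ with coefficients in $\Q[z]$ by
\[
W_j(p,s)=\sum_{y\in\M_Y,\ |y|=j}S(pys)\,\mu(y).
\]
Take the automaton of Lemma~\ref{lem:ctx} for $(p,y,s)\mapsto S(pys)$ and add the counters that compute $\mu(y)$. The result has polynomial size $n_1$. Let $\lambda_1,\gamma_1$ be its initial and final vectors. Let $T_1$ collect the transitions that read letters of $p$ or $s$, with these letters as variables. Let $B$ be the sum of the transition matrices for the letters of $y$. The entries of $B$ are polynomials in $z$ of degree at most $k$, and
\[
W_j=\lambda_1V^jT_1^*\gamma_1,\qquad\text{where }V=T_1^*B .
\]
Let $\chi$ be the characteristic polynomial of $B$. Its power $q=\chi^{n_1}$ is monic of degree $n_1^2$. Writing $q_i$ for the coefficients of $q$, we put
\[
E_j=\sum_iq_iW_{j+i}=\lambda_1V^jq(V)T_1^*\gamma_1 .
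\]

\begin{proposition}\label{prop:test}
\begin{enumerate}
\item If $S$ is recognizable, then, for every $Y$ and every substitution of rationals for the indeterminates $z$, all $E_j$ become zero.
\item If $S$ is not recognizable, then $E_j\neq0$ for some $Y$ and some $j<n_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Perform the substitution. If $S(t)=\lambda'\rho(t)\gamma'$, then each $W_j$ has the form $(p,s)\mapsto\lambda'\rho(p)B_j\rho(s)\gamma'$ for a matrix $B_j$. So the $W_j$ span a space of finite dimension. The constant term of $V$ is $B$, so $\chi(V)$ has no constant term, by the Cayley--Hamilton theorem. Hence $\lambda_1V^j\chi(V)^mT_1^*\gamma_1$ has no term of length less than $m$. It lies in the span of the $W_i$, so it is zero for all large $m$. By Lemmas~\ref{lem:embed} and \ref{lem:chain}(2), it is zero for $m=n_1$.

(2) By Theorem~\ref{thm:bound}, Proposition~\ref{prop:obs} and Lemma~\ref{lem:N}, there is an obstruction for some $(X,a)$ with a witness $(p,y_0,s)$ such that $|y_0|<N$. Take the corresponding $Y$. It is nonempty, since otherwise $Z(f)=0$ for all null $f$. The morphism $\psi$ of Lemma~\ref{lem:finger} satisfies the assumption of Proposition~\ref{prop:key}.

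Suppose $E_j=0$ for all $j<n_1$. By Lemma~\ref{lem:chain}(1), applied with coefficients in $\Q(z)$, all $E_j$ are zero. So every sequence $j\mapsto W_j(p,axas)$ satisfies the same monic recurrence of order $n_1^2$. A linear combination of such sequences is zero as soon as its first $n_1^2$ terms are. By Lemma~\ref{lem:finger}, the nonzero combinations of the series $R(axa)$ then have order less than $n_1^2$. This contradicts Proposition~\ref{prop:key}.
\end{proof}

\begin{theorem}\label{thm:corp}
For every fixed independence alphabet, recognizability of rational series over $\Q$ is in $\mathsf{coRP}$. In particular, so is regularity of the closure for unambiguous automata.
\end{theorem}

\begin{proof}
For each nonempty $Y$, the algorithm substitutes independent random integers from a range of at least $6kn_1^2$ values for the indeterminates $z$. It computes $B$ and $q$, and tests whether $E_j=0$ for all $j<n_1$. It accepts if all tests succeed.

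An automaton for $E_j$ consists of $j+n_1^2+1$ copies of $T_1$, linked by silent moves with matrix $B$, and has final vector $q_i\gamma_1$ in copy number $j+i$. The projections $\pi_C$ turn it into a weighted automaton of polynomial size with a fixed number of tapes. Whether such an automaton computes zero is decidable in deterministic polynomial time, by the theorem of Arvind, Chatterjee and Mukhopadhyay \cite[Thm.~2]{ACM}.

If $S$ is recognizable, the algorithm always accepts, by Proposition~\ref{prop:test}(1). Otherwise, some $E_j$ with $j<n_1$ has a coefficient that is a nonzero polynomial in $z$. Its degree is at most $kn_1^2+k(n_1+n_1^2)\leq3kn_1^2$. By the Schwartz--Zippel lemma \cite{Sch}, it stays nonzero with probability at least $1/2$, and then the algorithm rejects.
\end{proof}

Deterministic multitape automata are unambiguous. Their endmarkers can be treated as letters and their tape alphabets can be coded in binary, without affecting recognizability. So the theorem applies to them for every fixed number of tapes.

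\subsection{Periodicity Characterizes Regularity}

A monoid is \emph{periodic} if each element has only finitely many different powers. McNaughton and Zalcstein \cite{MZ} proved that a finitely generated periodic monoid of matrices over a field is finite.

\begin{theorem}\label{thm:burn}
Let $S$ be a rational series over $\Q$. If for every trace $x$ there are $i<j$ with $x^i\equiv x^j$, then $S$ is recognizable. Hence the closure of an unambiguous regular language is regular if and only if its syntactic monoid is periodic.
\end{theorem}

\begin{proof}
Suppose $S$ is not recognizable. Take $X$, $a$, $\ell$ and an obstruction from Proposition~\ref{prop:obs}, with witness $(p,y_0,s)$. Use fingerprints with $N>|y_0|$. Over the field $K'=\Q(z)((\theta))$, define a series on $\M_X$ by
\[
F(x)=\sum_{y\in\M_Y}S(pyaxas)\,\mu(y)\,\theta^{|y|}.
\]

We claim that $F$ is recognizable over $K'$. Its derivatives are spanned by those along irreducible traces, which are $\ell$-dense. Apart from finitely many, these traces have the form $x=x'\tau$ with $|\tau|=4d$. Let $e$ be the event of $\tau$ given by Lemma~\ref{lem:dense}(2), and let $v\in\M_X$. In $pyax'\tau vas$, the events of $pax'$ lie below $e$, those of $vas$ lie above $e$, and those of $y$ are incomparable with $e$. By Lemma~\ref{lem:cut}, $S(pyaxvas)$ is a sum of terms $\kappa\,\Phi(y''\tau'vas)\gamma$. Here $y=y'y''$, the trace $\tau'$ is a suffix of $\tau$, and the row $\kappa$ depends on $x,y',\tau'$ but not on $y''$ or $v$. Moreover $\mu(y'y'')=\mu(y')\mu_c(y'')$, where $c$ is the vector of counter values after $y'$, and $\mu_c$ is the fingerprint with the counters started at $c$. So $D_xF$ is a $K'$-linear combination of the entries of the columns
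\[
v\mapsto\sum_{y''\in\M_Y}\Phi(y''\tau'vas)\gamma\;\mu_c(y'')\,\theta^{|y''|}.
\]
There are finitely many pairs $(\tau',c)$ with $|\tau'|\leq4d$, which proves the claim.

The monoid $\M_X$ acts linearly on the span of the derivatives of $F$, and $x^i\equiv x^j$ implies that $x^i$ and $x^j$ act alike. By the theorem of McNaughton and Zalcstein, the action has a finite image. So $F$ takes finitely many values, and their nonzero $\Q$-linear combinations have bounded order. By Lemma~\ref{lem:finger}, the same holds for the series $R(axa)$. This contradicts Proposition~\ref{prop:key}.

For an unambiguous language, $\equiv$ restricted to traces is the syntactic congruence of the closure. This gives one direction of the last claim. The other holds because finite monoids are periodic.
\end{proof}

\section{Automata with Two Runs per Trace}\label{sec:two}

In this section, $\Sigma$ contains letters $a,b,c,d$ that generate the submonoid $\{a,b\}^*\times\{c,d\}^*$. Any relation between words can be coded in this submonoid by injective morphisms on the two components. The coding preserves numbers of runs, and it preserves and reflects recognizability. The first result is the classical reduction of Fischer and Rosenberg \cite{FR}, with the runs counted.

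\begin{proposition}\label{prop:und}
Regularity of the closure is undecidable for automata with at most two accepting runs per trace.
\end{proposition}

\begin{proof}
For a nonerasing morphism $\varphi$, the relation $\{(u,v)\mid v\neq\varphi(u)\}$ has an unambiguous automaton. It reads $(u',\varphi(u'))$, where $u'$ is the longest prefix of $u$ whose image is a prefix of $v$. It then checks that the remaining pair $(u'',v'')$ has $u''=\eps\neq v''$, or that $u''$ starts with a letter whose image is not a prefix of $v''$.

For an instance $\varphi,\varphi'$ of Post's correspondence problem with nonerasing morphisms, take the disjoint union of the two automata. It rejects exactly the pairs $(u,v)$ with $v=\varphi(u)=\varphi'(u)$. If the instance has no solution, only $(\eps,\eps)$ is rejected. Otherwise, the rejected pairs form the graph of a partial function with infinitely many values. This graph has infinitely many derivatives along the first component.
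\end{proof}

\begin{proposition}\label{prop:tm}
There is an automaton with at most two accepting runs per trace whose closure has a periodic syntactic monoid but is not regular.
\end{proposition}

\begin{proof}
Let $\varphi(0)=01$ and $\varphi(1)=10$. Accept $(u,v)$ if $v\neq u$ or $v$ is not a prefix of $\varphi(u)$. Each of the two conditions has an unambiguous automaton, built as in the previous proof. The rejected pairs are the $(u,u)$ with $u$ a prefix of one of the two Thue--Morse sequences. There are infinitely many of them, so the closure is not regular. These sequences are cube-free. Hence, for every nonempty trace $x$, all traces with the factor $x^3$ are accepted, and $x^3$ and $x^4$ are syntactically equivalent.
\end{proof}

\section{Related Work}

The closest results concern deterministic automata over direct products of free monoids. For two tapes, recognizability is decidable by Stearns's regularity test for deterministic pushdown automata \cite{Ste}. Carton, Choffrut and Grigorieff \cite{CCG} extended this to any number of tapes. Bergstr\"a\ss er and Ganardi \cite{BG} obtained polynomial time for two tapes and randomized exponential time for more. These algorithms rely on determinism and on the product structure. We know of no earlier decision procedure for unambiguous or weighted automata over arbitrary trace monoids.

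For equivalence, the corresponding step was made by Harju and Karhum\"aki \cite{HK} for multitape automata and by Varricchio \cite{Var} for trace monoids. Worrell \cite{Wor} gave a randomized polynomial-time algorithm for a fixed number of tapes, later derandomized in \cite{ACM}. The idea of evaluating letters in division algebras of small degree comes from his paper.

Droste and Gastin \cite{DG} described the recognizable series over trace monoids by rational expressions with a restricted star, extending Ochma\'nski's theorem \cite{Och}. Their theorem says which series have such an expression, while Theorem~\ref{thm:dec} decides whether a given rational series is one of them. Lemma~\ref{lem:dense}(1) is the familiar reason why iterating connected traces preserves recognizability. In our proof, density is a consequence of irreducibility, and nothing is assumed about the loops of the automaton.

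\section{Conclusion and Future Work}

We have shown that regularity of the trace closure is decidable for unambiguous regular languages over every independence alphabet. The underlying fact is that a recognizable series has no long irreducible traces, with a bound that is polynomial in the size of any automaton for it. The same obstructions give a randomized algorithm and a characterization by periodicity. The results are summarized below, with the last column referring to the alphabets of Section~\ref{sec:two}.

\begin{center}
\begin{tabular}{lll}
\hline
 & one run per trace & two runs per trace\\
\hline
regularity of the closure & decidable (Thm.~\ref{thm:dec}) & undecidable (Prop.~\ref{prop:und})\\
for a fixed alphabet & in $\mathsf{coRP}$ (Thm.~\ref{thm:corp}) & undecidable (Prop.~\ref{prop:und})\\
periodic implies regular & yes (Thm.~\ref{thm:burn}) & no (Prop.~\ref{prop:tm})\\
\hline
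\end{tabular}
\end{center}

We do not know whether the random choice of fingerprint values can be avoided. The degree of $\ell_k$ as a polynomial in $n$ is $k^{O(k)}$, and we have not tried to reduce it. It would also be interesting to settle the case of boundedly many runs over the alphabets not covered by Section~\ref{sec:two}.

\end{document}
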